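# Classical Resonances and Eigenstate Overlaps without Energy Smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean phase-space overlap of two Floquet eigenstates has Lorentzian peaks at the phases of classical resonances, for quantum maps that are randomized inside small phase-space cells. The formula holds in eigenphase windows far narrower than the level spacing, and it has a local version at every phase-space point. The same resonances determine the inverse participation ratio of eigenstates, and their effect is shared by many weakly localized states. For Anosov maps of the torus the cells can shrink as a power of Planck's constant, and the resonances become those of Ruelle and Pollicott.

## 1 Introduction

Most eigenstates of a classically chaotic system spread evenly over phase space [1], but short periodic orbits can leave scars on them [2]. Manderfeld [3] tied such deviations from random-matrix theory to the decay of classical correlations. For a Floquet operator with eigenphases $\phi_1,\dots,\phi_N$ and Husimi eigenfunctions $Q_k$, he considered the overlaps $q_{jk}=N^2\int Q_jQ_k\,dx$. He predicted that pairs with $\phi_j-\phi_k\approx\omega$ obey

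$$\langle q_{jk}\rangle\simeq 1-\frac1N+\frac2N\sum_\nu\sum_{n\ge1}\lambda_\nu^n\cos n\omega,\tag{1}$$

where the $\lambda_\nu$ are the Ruelle–Pollicott resonances. The argument is semiclassical and stops at the Ehrenfest time, so it concerns windows of width about $1/\log N$. It gives no resonance correction for the inverse participation ratio $q_{kk}$ alone. It also leaves open whether the peaks come from a few strong scars or from many weak ones.

The prediction was applied to maps with tunable resonances in [4], and Husimi correlations along trajectories were described in [5]. The supersymmetric sigma model predicts analogous corrections for disordered and ballistic systems, including on the scale of the level spacing [6, 7, 8]. These derivations are not rigorous. For randomly perturbed Anosov systems there are theorems on level statistics at inverse logarithmic resolution [9]. For random band matrices, equidistribution of eigenvectors is known [10, 11], but this does not fix the $1/N$ term. We know of no proof of (1).

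We prove (1) for quantum maps multiplied by random unitaries that act inside phase-space cells. The result goes beyond the prediction in three ways.

- The window may be as narrow as $e^{-\sqrt N}$, and there is a local formula at each phase-space point (Theorem 1).
- The mean of $q_{kk}$ is twice the right side of (1) at $\omega=0$ (Theorem 1).
- With high probability no eigenstate is strongly scarred in the $L^2$ sense, and the peaks appear in a single sample (Theorem 2).

These theorems involve the resonances of the coarse-grained dynamics. Theorem 3 replaces them by the true resonances for smooth Anosov maps of the torus, with a power-saving error. The randomization is essential to our proof, and we claim nothing about an unrandomized map. The method avoids long-time semiclassics and uses an exact formula for the law of two eigenvectors at prescribed eigenphases.

## 2 Randomized Quantum Map

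Let the coherent states $|x\rangle\in\mathbb C^N$ be unit vectors with $N\int|x\rangle\langle x|\,dx=1$, where $dx$ is a probability measure. On the sphere, $dx=d\Omega/4\pi$. We split $\mathbb C^N$ into $K\ge2$ orthogonal cells of dimension $W=N/K$, with projectors $\Pi_a$. A *block unitary* is one that commutes with all $\Pi_a$. Given any unitary $F_0$, we study

$$F=V_1F_0V_2,$$

where $V_1,V_2$ are independent Haar block unitaries. Local randomization of this kind was used for open maps in [12]. It breaks time-reversal symmetry.

The operator $F$ is conjugate by $V_2$ to $U=VF_0$, where $V=V_2V_1$ is Haar and independent of $V_2$. If $U\psi_k=e^{i\phi_k}\psi_k$, then $Q_k(x)=|\langle x|V_2^{-1}\psi_k\rangle|^2$. Each $\psi_k$ is given an independent uniform phase.

The spectrum is almost surely simple. Indeed, a multiple eigenvalue is split by the factor $e^{it|v\rangle\langle v|}$, where $v$ lies in one cell and is not orthogonal to the eigenspace. The discriminant is therefore a nonzero analytic function of $V$.

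With $\omega_{jk}=\phi_j-\phi_k$ and an interval $I$, the averages are

$$\langle h_{jk}\rangle_I=\frac{\mathbb E\sum_{j\ne k}1_I(\omega_{jk})h_{jk}}{\mathbb E\sum_{j\ne k}1_I(\omega_{jk})},\qquad \langle h_k\rangle=\frac1N\,\mathbb E\sum_kh_k .$$

We use two standard facts. First, a real function $g$ of independent Haar unitaries of size $W$, with Lipschitz constant $\tau$ in the Hilbert–Schmidt metric, satisfies [13]

$$\Pr(|g-\mathbb Eg|>t)\le2e^{-Wt^2/12\tau^2}.\tag{2}$$

Second, let $M=(M_{lm})$ be a $2\times2$ block matrix and let $|z|=1$ with $z-M_{11}$ invertible. Then

$$\det(z-M)=\det(z-M_{11})\det(z-\Sigma),\qquad\Sigma=M_{22}+M_{21}(z-M_{11})^{-1}M_{12}.\tag{3}$$

If $M$ is unitary, or a contraction, then so is $\Sigma$. This is because $M(\xi,y)=(z\xi,\Sigma y)$ for $\xi=(z-M_{11})^{-1}M_{12}y$.

## 3 Coarse-Grained Frobenius–Perron Operator

The transition probabilities between cells form the doubly stochastic matrix

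$$P_{ab}=W^{-1}\operatorname{tr}\Pi_aF_0\Pi_bF_0^\dagger .$$

Let $P_0$ be its restriction to vectors with zero sum, extended by zero when convenient. The eigenvalues of $P_0$ are the coarse-grained resonances. We assume

$$\|(z-P_0)^{-1}\|\le\kappa\quad(|z|=1),\qquad 2\le K\kappa\le N^{c},\tag{4}$$

where $c>0$ is a small absolute constant and $N$ is large. The symbol $\mathsf p$ denotes a quantity $C(K\kappa)^A$, with absolute constants that may change from line to line. We choose $c$ so that each $\mathsf p$ that occurs is below $N^{1/100}$.

A coherent state has cell weights $s_a(x)=\|\Pi_ax\|^2$. With $S_{ab}=K\int s_as_b\,dx$, put

$$R_x(\omega)=2\sum_{n\ge1}(K\,s^TP^ns-1)\cos n\omega,\qquad R(\omega)=\int R_x\,dx=2\sum_{n\ge1}(\operatorname{tr}SP^n-1)\cos n\omega .$$

By (4), these functions and their first three derivatives are bounded by $\mathsf p$. For cells much larger than a Planck cell, $S$ is close to the identity. For $S=1$, $R$ is the resonance sum in (1):

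$$R(\omega)=\sum_\nu\left(\frac{1-|\lambda_\nu|^2}{|1-\lambda_\nu e^{-i\omega}|^2}-1\right).$$

## 4 Husimi Overlaps and Cell Matrices

For $r\in\{1,2\}$ orthonormal vectors $\Psi=(\psi_1,\dots,\psi_r)$, define the $r\times r$ cell matrices

$$G_a=\Psi^\dagger\Pi_a\Psi=K^{-1}\mathbf 1+\Gamma_a,\qquad \sum_a\Gamma_a=0 .$$

We regard each entry $G^{lm}$ or $\Gamma^{lm}$ as a vector indexed by $a$.

Under $V_2$, the components of $|x\rangle$ in different cells are rotated independently and uniformly. The second and fourth moments of a uniform unit vector give $N\,\mathbb E_{V_2}Q_l=K\,s\cdot G^{ll}$ and

$$N^2\,\mathbb E_{V_2}Q_1Q_2=K^2\Big[(s\cdot G^{11})(s\cdot G^{22})+|s\cdot G^{12}|^2-\frac{1}{W+1}\sum_as_a^2\big(G_a^{11}G_a^{22}+|G_a^{12}|^2\big)\Big].\tag{5}$$

This identity also holds when $\psi_1=\psi_2$. The $1/N$ correction is thus determined by the leading order of the covariance of $\Gamma$, which we compute in the next three sections.

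## 5 Exact Distribution of Eigenstates

Suppose $U\Psi=\Psi D$, with $D=\operatorname{diag}(z_1,\dots,z_r)$ and $z_m=e^{i\phi_m}$. If $G_a$ is invertible, Gram–Schmidt gives $\Pi_a\Psi=u_aT_a$. Here $u_a=(u_a^1,\dots,u_a^r)$ is an orthonormal frame in cell $a$, and $T_a$ is upper triangular with positive diagonal. Since $V$ preserves cells, we have the *balance equation*

$$G_a=DG_a'D^\dagger,\qquad G_a'=\Psi^\dagger F_0^\dagger\Pi_aF_0\Psi .\tag{6}$$

For fixed $u$ and $D$, this is an equation for $G$ on the affine space $\sum_aG_a=\mathbf 1$. Let $J$ be the Jacobian of $G\mapsto G-DG'D^\dagger$. In the entries of the $T_a$ we have $r^2K$ real quadratic equations. By Bézout's theorem, at most $2^{r^2K}$ solutions have $J\neq0$.

Given a solution, let $L$ be the span of all the $u_a^l$, and let $L_0=L\ominus\operatorname{span}\Psi$. Choose a block unitary $V^0$ with $V^0F_0\Psi=\Psi D$ and $\operatorname{rank}(V^0-1)\le2rK$. Every block unitary with the first property is $\tilde VV^0$, with $\tilde V$ a block unitary that is the identity on $L$.

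The compression $\Lambda$ of $U$ to $L$ does not depend on $\tilde V$. Explicitly,

$$\Lambda_{ab}=u_a^\dagger Uu_b=(T_a^\dagger)^{-1}D\,\Psi^\dagger F_0^\dagger\Pi_aF_0u_b .\tag{7}$$

Let $\Lambda_0$ be its restriction to $L_0$. By (3),

$$\det(z-U)|_{\Psi^\perp}=\det(z-\Lambda_0)\det\big(z-\tilde V\Sigma(z)\big),\tag{8}$$

where $\Sigma(z)$ is a unitary on $L^\perp$ that does not depend on $\tilde V$. Define

$$w=|J|^{-1}\prod_m|\det(z_m-\Lambda_0)|^2,\qquad Y=\mathbb E_{\tilde V}\prod_m\big|\det\big(z_m-\tilde V\Sigma(z_m)\big)\big|^2 .$$

We show that, for almost every $F_0$ and every measurable $h\ge0$,

$$\mathbb E\sum_{\Psi}h(\Psi,D)=\int\frac{d^r\phi}{(2\pi)^r}\,|\Delta|^2\;\mathbb E_u\sum_{G\text{ solves }(6)}w\,Y\,h(\Psi,D).\tag{9}$$

The left sum runs over ordered $r$-tuples of distinct eigenvectors. On the right, the frames are independent and uniform, and $\Delta=1$ for $r=1$, while $\Delta=z_1-z_2$ for $r=2$. Conditioning on an eigenpair is a familiar device; compare [11, 14].

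To prove (9), let $F_0$ be Haar on $U(N)$, so that $V$ and $U$ are independent. Weyl's integration formula gives the factor $|\Delta|^2$ and the weight $\prod_m|\det(z_m-U)|_{\Psi^\perp}|^2$. The underlying law has $\Psi$ uniform and $U$ Haar subject to $U\Psi=\Psi D$.

Under this law, $\Psi'=V^{-1}\Psi D$ has cell matrices $D^\dagger GD$ and independent uniform frames. Given $\Psi$ and $\Psi'$, the matrices $F_0$ and $V$ are independent and Haar, subject to $F_0\Psi=\Psi'$ and $V\Psi'=\Psi D$.

Now compare with the law in which $F_0$ and $\Psi$ are independent and $\Psi'=F_0\Psi$. There $G$ and $G'$ are independent of each other and of the frames, and each has density $\rho(G)\propto\prod_a\det G_a^{W-r}$. The first law of $(F_0,\Psi)$ is therefore

$$\frac{\delta(G'-D^\dagger GD)}{\rho(G')}\;dF_0\,du\,\rho(G)\,dG=\delta(G-DG'D^\dagger)\,dF_0\,du\,dG,$$

because $\rho(D^\dagger GD)=\rho(G)$. Integrating over $G$ produces the sum over solutions with the factor $|J|^{-1}$, and (8) gives the rest. The test function may also depend on $F_0$, so (9) follows for almost every $F_0$.

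It remains to check that $J\ne0$ almost surely, which we do by computing $J$. Column $m$ of (6), down to the diagonal, involves only $\psi_1,\dots,\psi_m$. Hence $J=J_1\cdots J_r$. With the frames and the earlier vectors fixed, $\psi_m$ varies in the real space

$$\mathcal R_m=\bigoplus_a\big(\mathbb Cu_a^1+\dots+\mathbb Cu_a^{m-1}+\mathbb Ru_a^m\big).$$

A variation $\xi$ changes the column of $G$ by $\Phi\xi$, the list of the numbers $\langle\psi_l|\Pi_a\xi\rangle$ for $l<m$ and $2\operatorname{Re}\langle\psi_m|\Pi_a\xi\rangle$. It changes the column of $DG'D^\dagger$ by $\Phi\bar z_mU\xi$. The map $\Phi$ is injective on $\mathcal R_m$ and vanishes on its real-orthogonal complement.

The constraint on $\sum_aG_a$ restricts $\xi$ to $\mathcal R_m^0=\mathcal R_m\ominus(\mathbb C\psi_1+\dots+\mathbb C\psi_{m-1}+\mathbb R\psi_m)$. Therefore

$$J_m=\det\nolimits_{\mathbb R}\big(\text{compression of }1-\bar z_mU\text{ to }\mathcal R_m^0\big).\tag{10}$$

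This vanishes only if $\mathcal R_m^0$ contains an eigenvector with eigenvalue $z_m$. For a simple spectrum that is impossible, since $\mathcal R_m\cap\mathbb C\psi_m=\mathbb R\psi_m$.

## 6 Bounds on the Weights

We first bound $w$. Let $1-B$ be a contraction on $\mathbb C^d$, and let $\operatorname{Re}$ act entrywise. Then

$$|\det B|^2\le2^d\det\operatorname{Re}B .\tag{11}$$

Indeed, $B+B^\dagger\ge B^\dagger B$, so the symmetric part of $\operatorname{Re}B$ dominates $\frac12\operatorname{Re}(B^\dagger B)$. A real matrix with nonnegative symmetric part has determinant at least that of this part. Finally, $\det\operatorname{Re}H\ge\det H$ for Hermitian $H\ge0$, by concavity of $\log\det$.

For $r=1$, the space $L_0$ is the complexification of $\mathcal R_1^0$. So (10) and (11) give

$$w\le2^K\qquad(r=1).\tag{12}$$

For $r=2$, let $L_0^{(1)}$ and $\Lambda_0^{(1)}$ be the objects belonging to $\psi_1$ alone, and let $L^{(2)}$ be the span of the $u_a^2$. Let $B$ be the compression of $1-\bar z_2U$ to $L_0^{(1)}\oplus L^{(2)}$. Suppose that $B_{11}=1-\bar z_2\Lambda_0^{(1)}$ is invertible. By (3), the Schur complement $\tilde B$ on $L^{(2)}$ is the identity minus a contraction.

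The component $\tilde\psi$ of $\psi_2$ in $L^{(2)}$ is real in the basis $u_a^2$, and it is a left and right null vector of $\tilde B$. The other component is $-B_{11}^{-1}B_{12}\tilde\psi$, so $\|\tilde\psi\|^{-2}\le1+\|B_{11}^{-1}\|^2$.

Add to $B$ a multiple $t$ of the projector onto $L^{(2)}$, and take the coefficient of $t$ in the determinant. Doing this over $\mathbb C$, and over $\mathbb R$ on $\mathcal R_2\ominus\mathbb C\psi_1$, gives

$$\|\tilde\psi\|^2\det(1-\bar z_2\Lambda_0)=\det B_{11}\,\det{}'\tilde B,\qquad\|\tilde\psi\|^2J_2=|\det B_{11}|^2\,\det{}'\operatorname{Re}\tilde B .$$

The prime denotes restriction to $\tilde\psi^\perp$. Using (11) and $|\det(z_1-\Lambda_0)|\le2^{2K}$, we obtain

$$w\le2^{5K}J_1^{-1}\big(1+\|(z_2-\Lambda_0^{(1)})^{-1}\|^2\big)\qquad(r=2).\tag{13}$$

We do not need the value of $Y$, only that it varies slowly. For unitaries $M_1,\dots,M_r$, put $Y(M)=\mathbb E\prod_m|\det(1-\tilde VM_m)|^2$. Since $\tilde V$ is invariant under a global phase, each $\log|\det|$ has mean zero, and Jensen's inequality gives $Y\ge1$. We show that, if each $M_m-M_m'$ has rank at most $d$, then

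$$|\log Y(M)-\log Y(M')|\le C(Kd)^2\max_m\|M_m-M_m'\|.\tag{14}$$

The argument is a spectral averaging in the spirit of [15]. Write $M_m'=e^{iH_m}M_m$ with $\operatorname{rank}H_m\le d$ and $\|H_m\|\le\frac\pi2\|M_m-M_m'\|$. The ranges of the $H_m$ lie in the span of at most $rKd$ orthonormal vectors, each contained in one cell. We expand the $H_m$ in this basis. Since derivatives are linear in the direction, it suffices to bound the derivative of $Y$ by $CY$ when one $M_m$ moves as $e^{itH}M_m$, with $\|H\|\le1$ and $H$ supported on two basis vectors.

Replace $\tilde V$ by $\tilde V\Theta$, where $\Theta$ multiplies these two vectors by independent uniform phases. This does not change the law. Apply (3) to $M_l\tilde V$, eliminating the complement of the two vectors. Each determinant becomes a factor independent of $\Theta$ and $t$, times $\det(1-\Theta\Sigma_l)$. Here $\Sigma_l$ is a $2\times2$ unitary, and $\Sigma_m$ moves as $e^{itH}\Sigma_m$.

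The $\Theta$-average of $\prod_l|\det(1-\Theta\Sigma_l)|^2$ is at least $1$ by Jensen's inequality, and its $t$-derivative is bounded by an absolute constant. This proves (14).

Now take two solutions of (6) with the same $D$. Their spaces $L$ are mapped to each other by a block unitary that differs from the identity by rank at most $2rK$. After this conjugation, both matrices $\Sigma(z_m)$ differ from $F_0$ by rank $O(K)$. By (14),

$$|\log Y-\log Y'|\le CK^4 .\tag{15}$$

## 7 Fluctuations of the Cell Matrices

Define

$$A_a=F_0^\dagger\Pi_aF_0-\sum_bP_{ab}\Pi_b,\qquad X^a_{bc}=u_b^\dagger A_au_c,\qquad\|X\|=\max_{a,b,c}\|X^a_{bc}\| .$$

The entries of $X$ have mean zero, so (2) gives $\Pr(\|X\|>t)\le\mathsf p\,e^{-Nt^2/\mathsf p}$. The balance equation reads

$$\Gamma^{lm}=(\bar z_lz_m-P_0)^{-1}\mathcal X^{lm},\qquad\mathcal X_a=\sum_{b,c}T_b^\dagger X^a_{bc}T_c .\tag{16}$$

Since $\|T_b\|\le1$, every solution has $\|\Gamma\|\le\mathsf p\|X\|$.

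Call $u$ *good* if $\|X\|$ is below a sufficiently small threshold $1/\mathsf p$, the same for $r=1$ and $r=2$. For good $u$, equation (16) is a contraction near $\Gamma=0$. It therefore has exactly one solution, which is $\mathsf p$-Lipschitz in $u$ and satisfies

$$\Gamma^{lm}=(\bar z_lz_m-P_0)^{-1}\eta^{lm}+O(\mathsf p\|X\|^2),\qquad\eta_a=K^{-1}\sum_{b,c}X^a_{bc}.\tag{17}$$

By (7), $\Lambda=P\otimes D+O(\mathsf p\|X\|)$. Hence $\|(z-\Lambda_0)^{-1}\|\le\mathsf p$ on the unit circle. Perturbing the determinants in $w$ and $J$ gives

$$w=w_0\,e^{O(\mathsf p\|X\|)},\qquad J=w_0\,e^{O(\mathsf p\|X\|)},\qquad w_0=\prod_{l,m}|\det(1-z_l\bar z_mP_0)|\ge e^{-\mathsf p}.$$

For good $u$ and $u'$, the choices of $V^0$, and the conjugation used for (15), can be made within $\mathsf p\|u-u'\|$ of each other and of the identity, respectively. The matrices $\Sigma(z_m)$ are then equally close, by the resolvent bound. So (14) shows that $\log Y$ is $\mathsf p$-Lipschitz on the good set.

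Extend $\log Y$ to all frames with the same Lipschitz constant, call its mean $\log Y_*$, and apply (2). On the good set this gives

$$wY=w_0Y_*e^{\vartheta},\qquad\Pr(u\text{ good},\ |\vartheta|>t)\le\mathsf p\,e^{-Nt^2/\mathsf p}.\tag{18}$$

Here $Y_*\ge e^{-1}$. By (15), every solution, good or not, has $Y\le e^{\mathsf p}Y_*$.

We can now discard the bad frames, whose probability is at most $e^{-N/\mathsf p}$.

- For $r=1$, Bézout's bound, (12) and (15) show that they carry a fraction at most $e^{-N/\mathsf p}$ of (9).
- For $r=2$, consider bad frames whose first columns are good. Then (13) gives $w\le e^{\mathsf p}$, and the same conclusion holds at each $D$.
- The remaining pairs have a bad first vector. By the case $r=1$, their expected total number is at most $N^2e^{-N/\mathsf p}$.

By (9) and (18), the expected number of good pairs with $\omega_{jk}\in I$ is at least $e^{-\mathsf p}|I|^3$. All bad pairs are therefore negligible when $|I|\ge e^{-\sqrt N}$. Among good pairs, (18) shows that the frames are uniform up to a density $1+O_{L^2}(\mathsf pN^{-1/2})$.

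It remains to find the covariance of $\eta$. Let $g$ be an $N\times r$ matrix of independent complex Gaussians of variance $1/W$, and take $u_b$ from the polar decomposition of $\Pi_bg$. Then $\eta_a=g^\dagger A_ag/K+O_{L^4}(\mathsf p/N)$. The $A_a$ are traceless, and $\operatorname{tr}A_aA_{a'}=W(1-PP^T)_{aa'}$. Wick's rule gives

$$\mathbb E\,\eta^{lm}(\eta^{l'm'})^\dagger=\delta_{ll'}\delta_{mm'}\frac{1-PP^T}{NK}+O(\mathsf pN^{-3/2}).$$

For $M=e^{i\omega}P_0$, acting on vectors with zero sum, we have

$$\mathcal C(\omega):=(1-M)^{-1}(1-MM^\dagger)(1-M^\dagger)^{-1}=1+\sum_{n\ge1}\big(M^n+M^{\dagger n}\big).$$

Let $e^{-\sqrt N}\le|I|\le N^{-1/2}$ and $\omega\in I$. Combining these formulas with (17), we obtain, with errors $O(\mathsf pN^{-3/2})$,

$$\langle\Gamma^{12}\Gamma^{12\dagger}\rangle_I=\frac{\mathcal C(\omega)}{NK},\qquad\langle\Gamma^{11}\Gamma^{22\dagger}\rangle_I=0,\qquad\langle\Gamma^{11}\Gamma^{11\dagger}\rangle=\frac{\mathcal C(0)}{NK}.\tag{19}$$

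These are the variances proposed by Feingold and Peres [16], here at fixed eigenphase difference. The same estimates give $\langle\|\Gamma\|^2\rangle_I\le\mathsf p/N$, its analogue for single eigenvectors, and

$$\Pr\Big(\max_{j\ne k}\|\Gamma\|>t\Big)\le N^2\mathsf p\,e^{-Nt^2/\mathsf p}\qquad(t\le1).\tag{20}$$

So far $F_0$ has been restricted to a set of full measure. Since the spectrum is almost surely simple for every $F_0$, the law of the eigenphases and cell matrices is weakly continuous in $F_0$. Condition (4) holds with $2\kappa$ in a neighbourhood. So (19) and (20) extend to every $F_0$ satisfying (4), first for intervals whose endpoints carry no mass and then, by approximation, for all intervals.

## 8 Resonance Corrections of Overlaps and Participation Ratios

For two different eigenstates, (5) becomes

$$\mathbb E_{V_2}(NQ_1-1)(NQ_2-1)=K^2\big[(s\cdot\Gamma^{11})(s\cdot\Gamma^{22})+|s\cdot\Gamma^{12}|^2\big]-\frac{K|s|^2}{N}+O\Big(\frac{\mathsf p\|\Gamma\|}{N}+\frac{\mathsf p}{N^2}\Big).\tag{21}$$

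We insert (19) and use $K\,s^T\mathcal C(\omega)s=K|s|^2-1+R_x(\omega)$. The terms $K|s|^2$ cancel.

For one eigenstate, the first two terms of (5) coincide. The term linear in $\Gamma$ has mean zero, because $\sum_k\langle\psi_k|\Pi_a|\psi_k\rangle=W$. This proves the main result.

**Theorem 1.** *Assume (4). Let $I$ be any interval with $e^{-\sqrt N}\le|I|\le N^{-1/2}$, and let $\omega\in I$. Uniformly in $x$, with errors $O(\mathsf pN^{-3/2})$,*

$$\big\langle(NQ_j(x)-1)(NQ_k(x)-1)\big\rangle_I=\frac{R_x(\omega)-1}{N},\qquad\big\langle N^2Q_k(x)^2\big\rangle=2\Big(1+\frac{R_x(0)-1}{N}\Big).$$

*Integration over $x$ gives, with the same errors,*

$$\langle q_{jk}\rangle_I=1-\frac1N+\frac{R(\omega)}N,\qquad\langle q_{kk}\rangle=2\Big(1-\frac1N+\frac{R(0)}N\Big).\tag{22}$$

Longer intervals are handled by subdivision. The interval may contain $\omega=0$, so the formula also holds for pairs deep inside the range of level repulsion. Hyperbolicity has not been used.

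For a state inside cell $a$, we have $R_x=2\sum_n(K(P^n)_{aa}-1)\cos n\omega$. The local formula thus expresses the excess overlap through the classical return probabilities of that cell.

## 9 Single Eigenstates and Single Samples

We now ask how the correction is distributed among the eigenstates. By (20), with probability at least $1-N^{-20}$, every pair has $\|\Gamma\|^2\le\mathsf p\log N/N$. By (21), the mean overlap of each pair, given $U$, is then within $\mathsf p\log N/N$ of $1$. No small family of pairs carries the peaks.

The actual overlaps concentrate as well. For a unit vector $\psi$, put $Z=\big(N^2\int|\langle x|V_2^{-1}\psi\rangle|^4dx\big)^{1/4}$. This is $N^{1/4}$-Lipschitz in $V_2$, since $\int|\langle x|\xi\rangle|^4dx\le\|\xi\|^4/N$.

For each of the vectors $\psi_k$ and $(\psi_j+i^m\psi_k)/\sqrt2$, equation (5) gives $\mathbb E_{V_2}Z^4=2+O(\mathsf p\log N/N)$. By (2) and a union bound, all of them have $Z^4=2+O(\mathsf pN^{-1/4}\sqrt{\log N})$. The overlaps follow from the identity

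$$\sum_{m=0}^3|f+i^mg|^4=4|f|^4+4|g|^4+16|fg|^2 .$$

Next, let $h\in C^3$ be periodic with $h(0)=0$, and put $\varrho_n=N\int|\langle x|F^n|x\rangle|^2dx$. Expanding in eigenstates gives

$$\frac1N\sum_{j\ne k}h(\omega_{jk})(q_{jk}-1)=\sum_{n\ne0}\hat h_n\Big(\varrho_n-\frac{|\operatorname{tr}F^n|^2}{N}\Big).\tag{23}$$

For $n\ne0$, the trace has mean zero and is $C|n|\sqrt N$-Lipschitz. Hence $\mathbb E|\operatorname{tr}F^n|^2\le CKn^2$. Similarly $\sqrt{\varrho_n}$ is $C|n|$-Lipschitz, so its variance is at most $CKn^2/N$.

Theorem 1, applied on short windows, gives $\mathbb E\varrho_n\le\mathsf p(1+n^2/N)$ for $|n|\le N$. For larger $|n|$ this follows from $\varrho_n\le N$. Thus $\mathbb E|\varrho_n-\mathbb E\varrho_n|\le\mathsf p\,n^2N^{-1/2}$. Since $\sum n^2|\hat h_n|\le C\|h\|_{C^3}$, the sum (23) is within $\mathsf p\|h\|_{C^3}N^{-1/2}$ of its mean in $L^1$.

By Theorem 1, that mean equals $N^{-2}\,\mathbb E\sum_{j,k}(h(R-1))(\omega_{jk})$ up to the same error. The bound on the traces turns this sum into an integral. We have shown the following.

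**Theorem 2.** *Assume (4). With probability at least $1-N^{-10}$, all $j,k$ satisfy*

$$q_{jk}=1+\delta_{jk}+O\big(\mathsf pN^{-1/4}\sqrt{\log N}\big).$$

*For every periodic $h\in C^3$ with $h(0)=0$,*

$$\mathbb E\,\Big|\frac1N\sum_{j\ne k}h(\omega_{jk})(q_{jk}-1)-\int h\,(R-1)\frac{d\omega}{2\pi}\Big|\le\mathsf p\,\|h\|_{C^3}N^{-1/2}.$$

## 10 Ruelle–Pollicott Resonances of Anosov Maps

Let $f$ be a $C^\infty$ symplectic Anosov map of the two-torus, and let $\mathcal Pg=g\circ f^{-1}$. Put

$$t_n=\sum_{f^nx=x}|\det(1-Df^n)|^{-1},\qquad R_\infty(\omega)=2\sum_{n\ge1}(t_n-1)\cos n\omega .$$

For any $\theta>0$, we have $t_n=1+\sum_{|\lambda_\nu|\ge\theta}\lambda_\nu^n+O(\theta^n)$, where the $\lambda_\nu$ are the Ruelle–Pollicott resonances [17]. Thus $R_\infty$ is the resonance sum in (1).

For torus coherent states, $dx$ is Lebesgue measure up to an exponentially small change of density, which is negligible below. We say that $F_0$ quantizes $f$ if, for some $\beta>0$,

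$$N\iint|\langle x|F_0|y\rangle|^2\operatorname{dist}(x,f(y))\,dx\,dy=O(N^{-\beta}).\tag{24}$$

This is a weak form of Egorov's theorem with a power-law remainder. It also holds for the identity. We let $N$ run through powers of two.

**Adding noise.** Let $\chi$ be a fixed smooth even probability density, rescaled to have support in a disc of radius $\epsilon$. Let $\mathcal K$ be convolution with $\chi$, and put $\mathcal L=\mathcal{KPK}$.

By the spectral stability theorem of [18, Sec. 2], there are $C$, $m$ and $\theta<1$ such that, for all small $\epsilon$,

$$\Big|\int g\,(\mathcal K^2\mathcal P)^nh-\int g\int h\Big|\le C\theta^n\|g\|_{C^m}\|h\|_{C^m}.$$

Applying this to translates of $\chi$ gives $|\operatorname{tr}\mathcal L^n-1|\le C\epsilon^{-A}\theta^n$.

On the other hand, $\operatorname{tr}\mathcal L^n$ is the mean of the periodic-point sum for a composition of $n$ copies of $f$, each followed by a random translation of size at most $2\epsilon$. By shadowing [19], its closed orbits correspond bijectively to those of $f$ and stay within $O(\epsilon)$ of them. By contraction of the unstable cones, the unstable directions also differ by $O(\epsilon)$. Hence $\operatorname{tr}\mathcal L^n=t_ne^{O(n\epsilon)}$.

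Taking $\epsilon$ exponentially small in $n$ shows that $t_n-1$ decays exponentially. Splitting the sum at $n=C\log(1/\epsilon)$ then gives

$$\sum_n|\operatorname{tr}\mathcal L^n-t_n|\le C\epsilon\log^2\epsilon .\tag{25}$$

**Discretizing.** Divide the torus into $K\asymp\epsilon^{-16}$ equal squares $E_a$, with $K$ a power of four. Put $\chi_a=\mathcal K1_{E_a}$. The matrix $P^\flat_{ab}=K\int\chi_a\mathcal P\chi_b$ is the compression of $\mathcal L$ to step functions. By Poincaré's inequality, it differs from $\mathcal L$ in trace norm by at most

$$CK^{-1/2}\|\nabla\chi\|_2\|\chi\|_2\le C\epsilon^5 .$$

On functions of mean zero, both operators have norm at most $1-\epsilon^2/C$. For two operators $M,M'$ with this bound, telescoping gives

$$\sum_n|\operatorname{tr}M^n-\operatorname{tr}M'^n|\le C\epsilon^{-4}\|M-M'\|_1 .\tag{26}$$

So (25) also holds for $P^\flat$.

**Classical cells.** We write $\lesssim$ for bounds up to a fixed power of $1/\epsilon$. Take a finer grid of side $\ell\asymp N^{-\beta/4}$. Give each fine square, independently, the label $a$ with probability equal to the mean of $\chi_a$ on it. The union $\Omega_a$ of the squares labelled $a$ has diameter $O(\epsilon)$.

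The points $x$ that share a fine square with $f(x)$ have measure $O(\ell^2)$. So the means of $K|\Omega_a|$ and $K|\Omega_a\cap f\Omega_b|$ are $1$ and $P^\flat_{ab}$, with errors $\lesssim\ell$. Changing one label alters these areas by $O(\ell^2)$, so the standard deviations are also $\lesssim\ell$. We fix a labelling for which all errors are $\lesssim\ell$.

**Quantum cells.** Put $\hat\Omega_a=N\int_{\Omega_a}|x\rangle\langle x|\,dx$ and $H=\sum_aa\,\hat\Omega_a$. Under the probability measure in (24), the points $x$ and $f(y)$ lie in different fine squares with probability $O(N^{-\beta/2}/\ell)=O(\ell)$.

Let $a(x)$ be the label of $x$, and let $e$ run through an eigenbasis of $H$, with eigenvalues $m_e$. The last estimate, applied to the identity map, gives

$$\sum_{e,a}(a-m_e)^2\langle e|\hat\Omega_a|e\rangle=\frac{N^2}2\iint(a(x)-a(y))^2|\langle x|y\rangle|^2dx\,dy\lesssim N\ell .$$

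Assign each $e$ to the label nearest to $m_e$. Then reassign $\lesssim N\ell$ vectors to make all dimensions equal to $W$. The resulting projectors satisfy

$$N-\sum_a\operatorname{tr}\Pi_a\hat\Omega_a\lesssim N\ell,\qquad\|\Pi_a-\hat\Omega_a\|_{HS}^2\lesssim N\ell,\qquad\int|s_a-1_{\Omega_a}|\,dx\lesssim\ell .$$

Together with (24), this gives $\|P-P^\flat\|_1+\|S-1\|_1\lesssim\sqrt\ell$.

Now choose $\epsilon$ as a sufficiently small negative power of $N$. Then $\kappa\le C\epsilon^{-2}$, so (4) holds. By (25) and (26), $R=R_\infty+O(\epsilon\log^2\epsilon)$ uniformly in $\omega$.

Finally, $\operatorname{tr}\Pi_aF\Pi_bF^\dagger$ does not depend on $V_1$ and $V_2$, and the cells have diameter $O(\epsilon)$. So every $F$ in the ensemble satisfies (24) with a smaller exponent.

**Theorem 3.** *Let $F_0$ quantize a $C^\infty$ symplectic Anosov map $f$ of the two-torus, and let $N$ run through powers of two. There are $c'>0$ and cells of diameter $O(N^{-c'})$ such that every $F=V_1F_0V_2$ again quantizes $f$, and*

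$$\langle q_{jk}\rangle_I=1-\frac1N+\frac{R_\infty(\omega)}N+O(N^{-1-c'}),\qquad\langle q_{kk}\rangle=2\Big(1-\frac1N+\frac{R_\infty(0)}N\Big)+O(N^{-1-c'})$$

*for all $I$ and $\omega$ as in Theorem 1.*

## 11 Conclusion

For locally randomized quantum maps, the resonance formula of [3] holds at every eigenphase difference, without smoothing over the inverse Ehrenfest time. The resonances also fix the $1/N$ correction to the inverse participation ratio. In this ensemble the correction comes from weak modulations of many eigenstates, and no eigenstate is strongly scarred in the $L^2$ sense.

The randomization erases structure below the cell size, including Planck-scale scars. Our results therefore do not exclude strong scars of $F_0$ itself. The unrandomized problem remains open, and we have not treated the time-reversal invariant ensemble.
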